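\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\subjclass{11M06, 11M50, 60G70}

\begin{document}

\title[The minimum of the zeta function in short intervals]{Sharp bounds for the minimum of the Riemann zeta function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum of $|\zeta(\frac12+\alpha+i(t+h))|$ over $|h|\le1$ for typical $t\in[T,2T]$. Bui, Florea and Heycock conjectured that it has order $\alpha(\log\frac1\alpha)^{3/4}$ whenever $1/\log T\ll\alpha=o(1)$, and found the leading exponent in part of this range on the Riemann Hypothesis. We prove the conjectured upper bound unconditionally in the whole range. We prove the conjectured lower bound unconditionally for $\alpha\ge200\log\log T/\log T$, and on the Riemann Hypothesis for $\alpha\ge(\log\log T)^{1/2+\varepsilon}/\log T$. We also determine the order of the high negative moments of $\zeta$ on typical short intervals.
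\end{abstract}
\maketitle

\section{Introduction}
The extreme values of the Riemann zeta function on a typical short interval are governed by the same mechanism as the extremes of a branching random walk. Fyodorov, Hiary and Keating \cite{FHK} predicted that the maximum of $|\zeta(\frac12+i(t+h))|$ over $|h|\le 1$ has order $\log T/(\log\log T)^{3/4}$ for most $t\in[T,2T]$. The power of $\log T$ was found by Najnudel \cite{Najnudel} on the Riemann Hypothesis (RH), and by Arguin--Belius--Bourgade--Radziwi\l\l--Soundararajan \cite{ABBRS} unconditionally. After work of Harper \cite{Harper2}, the predicted order was established by Arguin--Bourgade--Radziwi\l\l\ \cite{ABR1,ABR2}. This paper concerns the corresponding problem for small values.

Because of the zeros, one has to move off the critical line. For $\alpha=\alpha(T)>0$ put
\[
M_\alpha(t)=\min_{|h|\le1}\left|\zeta(\tfrac12+\alpha+i(t+h))\right|,
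\]
and let $\Prob_T$ be the uniform probability measure on $[T,2T]$. Bui, Florea and Heycock \cite[Conjecture~1.6]{BFH} made the following conjecture. If $\alpha=o(1)$ and $\alpha\log T\gg1$, then for each $\varepsilon>0$ there is a $C$ such that
\begin{equation}\label{conjecture}
C^{-1}\alpha\left(\log\tfrac1\alpha\right)^{3/4}\le M_\alpha(t)\le C\alpha\left(\log\tfrac1\alpha\right)^{3/4}
\end{equation}
with $\Prob_T$-probability at least $1-\varepsilon$, for all large $T$. Assuming RH, they proved \cite[Theorem~1.5]{BFH} that $M_\alpha(t)=\alpha^{1+o(1)}$ in probability, provided that $\alpha\ll(\log T)^{-c}$ for some $c>0$ and $\alpha\log T/\log\log T\to\infty$.

Our first theorem is the upper bound in \eqref{conjecture}, with no hypothesis and in the full range. The second is the lower bound.

\begin{thm}\label{upperThm}
Suppose that $\alpha=o(1)$ and $\alpha\log T\gg1$. For each $\varepsilon>0$ there is a $C$ such that, for all large $T$,
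\[
\Prob_T\left(M_\alpha(t)\le C\alpha\left(\log\tfrac1\alpha\right)^{3/4}\right)\ge1-\varepsilon.
\]
\end{thm}

\begin{thm}\label{lowerThm}
Suppose that $\alpha=o(1)$ and that either
\begin{enumerate}
\item[(i)] $\alpha\log T\ge200\log\log T$, or
\item[(ii)] RH holds and $\alpha\log T\ge(\log\log T)^{\vartheta}$ for some fixed $\vartheta>\frac12$.
\end{enumerate}
For each $\varepsilon>0$ there is a $C$ such that, for all large $T$,
\[
\Prob_T\left(M_\alpha(t)\ge C^{-1}\alpha\left(\log\tfrac1\alpha\right)^{3/4}\right)\ge1-\varepsilon.
\]
\end{thm}

Thus the conjecture \eqref{conjecture} holds unconditionally for $200\log\log T/\log T\le\alpha=o(1)$. This contains the range of \cite[Theorem~1.5]{BFH}.

\begin{rem}
We do not prove the whole conjecture. The lower bound remains open, even on RH, for $1\ll\alpha\log T\le(\log\log T)^{1/2+o(1)}$. As for the use of RH in (ii), note that the lower bound forces almost all unit intervals of the line $\Re s=\frac12+\alpha$ to be free of zeros. The known zero-density estimates give this only when $\alpha\log T\gg\log\log T$.
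\end{rem}

The same arguments give the order of the negative moments on typical short intervals, in the range where they are dominated by the smallest values.

\begin{thm}\label{momentThm}
Fix $k>1$. Suppose that $\alpha=o(1)$, and that either \textup{(i)} holds, or \textup{(ii)} holds with $\vartheta>1-\frac1{2k}$. For each $\varepsilon>0$ and all large $T$ we have, with $\Prob_T$-probability at least $1-\varepsilon$,
\[
\int_{-1}^1\left|\zeta(\tfrac12+\alpha+i(t+h))\right|^{-2k}dh\asymp_\varepsilon\alpha^{1-2k}\left(\log\tfrac1\alpha\right)^{-3k/2}.
\]
\end{thm}

An upper bound with an unspecified power of $\log\frac1\alpha$ was obtained on RH in \cite[Theorem~1.9]{BFH}, for $\alpha\log T\gg(\log\frac1\alpha)^{12+\varepsilon}$ and $\alpha\ll(\log T)^{-c}$.

We now describe the proofs. Both use Bramson's barrier method \cite{Bramson}, which was adapted to the maximum of $\zeta$ in \cite{ABR1,ABR2}. As in those papers, we split the primes into blocks and compare the block sums with the steps of a Gaussian random walk.

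\subsubsection*{The upper bound strategy}
We construct a weight $f(h)$ that detects the points where this walk follows an extremal path. A second moment calculation shows that $f$ has substantial mass for almost all $t$. We then show that the mean of $|\zeta|^2$ against $f$ is as small as the Euler product predicts, which needs no information on the zeros. In place of the upper and lower approximations to indicator functions in \cite{ABR1,ABR2}, we add to each block sum a small noise, the sum of a Gaussian and a Laplace variable. The Gaussian part allows very accurate polynomial approximation. The Laplace part turns additive errors into relative ones. The outcome is a pointwise comparison of densities.

\subsubsection*{The lower bound strategy}
We bound a negative moment of order $\beta>2$ on the set of $t$ for which the walks stay below a barrier. Subharmonicity is used twice: to show that this set has probability close to one, and to pass from the moment to the minimum.

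When $\alpha\log T$ is smaller than $\log\log T$, we cannot exclude that a typical interval contains points where one of the last block sums is huge. We split according to the first bad block, and detect it by a high power of a prime sum. This device is due to Harper \cite{Harper1}, building on Soundararajan \cite{Sound}; see also \cite{HRS} and \cite[Section~2.1]{Hagen}. It has been combined with barriers in \cite{ABRoberts,BFH}. If the first bad block consists of primes near $T^{1/m}$, we save about $m^{-m}$ and lose about $(m/(\alpha\log T))^{\beta m}$. Only $m\le\log\log T$ need be considered, and this is the source of the exponent $\frac12$ in (ii).

\subsubsection*{Structure of the paper}
Section~\ref{reductions} deduces the theorems from three propositions. Section~\ref{meanValues} contains the mean-value estimates and the Gaussian comparison. The propositions are proved in Section~\ref{computations}. The appendices treat random walks and the explicit formulae.

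\section{Reductions and proofs of the main theorems}\label{reductions}

\subsection{Prime blocks and smoothing}
Put
\[
N=\log\log T,\qquad A=\alpha\log T,\qquad n=\min\left(\log\tfrac1\alpha,N\right),\qquad \mu=1-\frac{3\log n}{4n}.
\]
Since $\alpha=o(1)$ and $A\gg1$, we have $n\to\infty$, $e^{-n}\asymp\alpha$ and
\[
e^{-\mu n}\asymp\alpha\left(\log\tfrac1\alpha\right)^{3/4}.
\]
We write $\bP$ and $\bE$ for probability and expectation when $t\in\mathbb R$ has the Fej\'er density
\[
\frac1{2\pi T}\left(\frac{\sin(t/2T)}{t/2T}\right)^2.
\]
On subsets of $[T,2T]$ we have $\Prob_T\le9\,\bP$. The symbols $\Prob$ and $\E$ are reserved for auxiliary random variables.

Fix $0<\theta\le\frac1{20}$. An \emph{index} is a positive multiple of $\theta$, and sums over $i,j,\ell,\nu$ run over indices. The $j$th block is
\[
\mathcal P_j=\{p:e^{j-\theta}<\log p\le e^j\}.
\]
By the prime number theorem, for $|z|\le4$ and $|\Re z|\ll e^{-j}$,
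\begin{equation}\label{pnt}
\sum_{p\in\mathcal P_j}p^{-1-z}=\int_{e^{j-\theta}}^{e^j}e^{-zu}\frac{du}u+O(e^{-j}).
\end{equation}
Next fix a sufficiently large index $r$, and finally let $T$ be large. Implied constants may depend on $\theta$, on the constant in $A\gg1$, and on the exponents $\beta,\vartheta$ below. Any dependence on $r$ or $\varepsilon$ is displayed. Set
\[
Y_j(z)=-\Re\sum_{p\in\mathcal P_j}p^{-1/2-z-it},\qquad S_j(z)=\sum_{r<i\le j}Y_i(z).
\]

Each reduction specifies a number $N_0\in\{n,N\}$. Let $J$ be the set of indices in $(r,N_0-r]$, and put
\[
w_j=\min(j,N_0-j),\qquad \eta_j=w_j^{-4},\qquad B_j=e^{(1-2\theta)w_j}.
\]
Thus $w_j\ge r$ on $J$. Let $K$ be the convolution of the standard Gaussian density with $\frac12e^{-|x|}$. Then
\begin{equation}\label{kernel}
K(x)\asymp e^{-|x|},\qquad |K'|\le K\le1,\qquad \int_{\mathbb R}K(x)e^{i\tau x}dx=\frac{e^{-\tau^2/2}}{1+\tau^2}.
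\end{equation}
Put $K_j(x)=\eta_j^{-1}K(x/\eta_j)$. Let $\xi_j$, for $j\in J$, be random variables with densities $K_j$, independent of each other and of everything else. With $\Xi=\sum_j|\xi_j|$ we have
\begin{equation}\label{noise}
\E\,\Xi\ll r^{-3},\qquad \E\,e^{q|\xi_j|}\le e^{O(q\eta_j)}\quad(0\le q\eta_j\le\tfrac12).
\end{equation}

\subsection{The upper-bound reduction}\label{upperReduction}
Here $\theta=\frac1{20}$ and $N_0=n$. Let $\bar n=\max J$ and $L=\bar n-r$. For $\mathbf x\in\mathbb R^J$ write
\[
X_j(\mathbf x)=\sum_{r<i\le j}(x_i-\mu\theta).
\]
Given a constant $D$, let $\mathcal E$ be the set of $\mathbf x$ such that $X_{\bar n}(\mathbf x)\ge-2$ and
\[
|x_j|\le w_j,\qquad X_j(\mathbf x)\le D-10\log(1+w_j-r)\qquad(j\in J).
\]
Our weight, which also depends on $t$, is
\[
f(h)=\int_{\mathcal E}\prod_{j\in J}K_j\bigl(x_j-Y_j(ih)\bigr)\,d\mathbf x.
\]
It takes values in $[0,1]$. Let $G_j$ be independent centred Gaussians with variances $\frac12\sum_{p\in\mathcal P_j}1/p$. Put $\Gamma=(G_j+\xi_j)_{j\in J}$ and $\mathfrak p=\Prob(\Gamma\in\mathcal E)$.

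\begin{prop}\label{massProp}
There is an absolute constant $D$ for which $\mathfrak p\gg e^{-L}$ and
\[
\bP\left(\int_{-1}^1f(h)\,dh<\mathfrak p\right)\ll\frac1r.
\]
\end{prop}

\begin{prop}\label{twistedProp}
Uniformly for $|h|\le1$,
\[
\frac1T\int_T^{2T}f(h)\left|\zeta(\tfrac12+\alpha+i(t+h))\right|^2dt\ll_r\mathfrak p\,e^{-2\mu n}.
\]
\end{prop}

Choose $r$ large in terms of $\varepsilon$. By these propositions and Markov's inequality, there is a $C$ such that, with probability at least $1-\varepsilon$,
\[
\int_{-1}^1f\,dh\ge\mathfrak p,\qquad \int_{-1}^1f|\zeta|^2dh\le C\mathfrak p\,e^{-2\mu n}.
\]
For such $t$, the integral of $f$ over the set where $|\zeta|^2>2Ce^{-2\mu n}$ is at most $\mathfrak p/2$. Since $f\le1$, it follows that
\begin{equation}\label{smallSet}
\operatorname{meas}\left\{|h|\le1:|\zeta(\tfrac12+\alpha+i(t+h))|^2\le2Ce^{-2\mu n}\right\}\ge\frac{\mathfrak p}2\gg\alpha.
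\end{equation}
This proves Theorem~\ref{upperThm} and the lower bound in Theorem~\ref{momentThm}.

\subsection{The lower-bound reduction}
Now $A\to\infty$, so $\alpha=e^{-n}$. In case (ii) we may assume that $\vartheta<1$. Put
\[
\mathscr D=\{a+ih:\ \alpha/2\le a\le2\alpha,\ |h|\le1+\alpha\}.
\]

\begin{prop}\label{negativeProp}
Fix $\beta>2$. Assume \textup{(i)}, or \textup{(ii)} with $\vartheta>1-1/\beta$. For each $\varepsilon>0$ and all large $T$ there is a set $\mathscr G\subset[T,2T]$ with $\Prob_T(\mathscr G)\ge1-\varepsilon$ such that $\zeta(\frac12+z+it)\ne0$ for $t\in\mathscr G$ and $z\in\mathscr D$, and such that, uniformly for $z\in\mathscr D$,
\[
\frac1T\int_{\mathscr G}\left|\zeta(\tfrac12+z+it)\right|^{-\beta}dt\ll_\varepsilon\alpha\,e^{\beta\mu n}.
\]
\end{prop}

Taking $\beta=2k$, integrating over $z=\alpha+ih$ and applying Markov's inequality gives the upper bound in Theorem~\ref{momentThm}.

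For Theorem~\ref{lowerThm}, choose $\beta>2$ so close to $2$ that the proposition applies. If $t\in\mathscr G$, then $|\zeta(\frac12+z+it)|^{-\beta}$ is subharmonic on $\mathscr D$. Averaging over discs of radius $\alpha/2$ gives
\[
M_\alpha(t)^{-\beta}\le\frac4{\pi\alpha^2}\iint_{\mathscr D}\left|\zeta(\tfrac12+a+i(t+h))\right|^{-\beta}da\,dh.
\]
The area of $\mathscr D$ is $O(\alpha)$. Hence $\frac1T\int_{\mathscr G}M_\alpha(t)^{-\beta}dt\ll_\varepsilon e^{\beta\mu n}$, and Theorem~\ref{lowerThm} follows from Markov's inequality.

The three propositions are proved in Section~\ref{computations}.

\section{Dirichlet-polynomial mean values and Gaussian comparison}\label{meanValues}

\subsection{Mean values and large values}
A \emph{polynomial of length at most $M$} is a linear combination of the functions $(a/b)^{it}$ with positive integers $a,b\le M$. Let $\omega(p)$ be independent and uniformly distributed on the unit circle. When $\E$ is applied to a function of the $p^{-it}$, each $p^{-it}$ is to be replaced by $\omega(p)$.

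We have $\bE\,e^{i\tau t}=\max(0,1-T|\tau|)$, and $|\log(a/b)|\ge1/T$ for distinct $a,b\le T$. Therefore
\begin{equation}\label{exactMean}
\bE\,Q=\E\,Q\qquad\text{for every polynomial $Q$ of length at most $T$.}
\end{equation}
The multinomial theorem gives
\begin{equation}\label{highMoments}
\E\Big|\sum_pa_p\omega(p)\Big|^{2k}\le k!\Big(\sum_p|a_p|^2\Big)^k.
\end{equation}

We measure the size of a block by its partial sums. For $e^{j-\theta}\le u\le e^j$ put
\[
F_j(u,h)=\sum_{e^{j-\theta}<\log p\le u}p^{-1/2-i(t+h)},\qquad \mathcal M_j(h)=\int|F_j(u,h)|\,d\sigma_j(u).
\]
Here $\sigma_j$ is the probability measure with mass $\frac12$ at $e^j$ and mass $\frac12$ spread uniformly over $[e^{j-\theta},e^j]$. For a Lipschitz function $c$ on this interval, partial summation gives
\begin{equation}\label{partialSummation}
\Big|\sum_{p\in\mathcal P_j}\frac{c(\log p)}{p^{1/2+i(t+h)}}\Big|\le\|c\|_j\,\mathcal M_j(h),\qquad \|c\|_j=2\sup\left(|c|+e^j|c'|\right).
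\end{equation}

\begin{lem}\label{largeValues}
Let $j>r$ and $V>0$, and let $k$ be a positive integer with $ke^j\le\log T$. For each $h$ there is a polynomial $\mathcal Q\ge\one(\mathcal M_j(h)>V)$, involving only the primes of $\mathcal P_j$ and of length at most $\exp(ke^j)$, such that $\E\,\mathcal Q\le(k/V^2)^k$. Moreover,
\[
\bP\Big(\max_{|h|\le2}\mathcal M_j(h)>V\Big)\ll ke^j(k/V^2)^k.
\]
\end{lem}

\begin{proof}
Take $\mathcal Q=V^{-2k}\int|F_j(u,h)|^{2k}d\sigma_j(u)$, and use Jensen's inequality, \eqref{highMoments} and $\sum_{p\in\mathcal P_j}1/p\le1$. For the second statement put $H(h)=F_j(u,h)^k$. Then
\[
\max_{|h|\le2}|H|^2\le\int_{-2}^2\left(|H|^2+2|HH'|\right)dh,
\]
and $\bE|H'|^2\le(ke^j)^2\,\bE|H|^2$ by \eqref{exactMean}. Now apply Cauchy--Schwarz and integrate over $u$.
\end{proof}

\subsection{Polynomial majorants}
A \emph{linear form on block $j$} is a sum $V=\Re\sum_{p\in\mathcal P_j}a_pp^{-it}$ with $|a_p|\le e^{3/\theta}p^{-1/2}$. For $j\in J$ put
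\[
d_j=2\lceil e^{(1-\theta)w_j}\rceil,\qquad \epsilon_j=\exp\left(-e^{(1-3\theta/2)w_j}\right).
\]
Since $r$ is large,
\begin{equation}\label{length}
\sum_{j\in J}2d_je^j\le8\log T\sum_{j\le N-r}e^{-\theta(N-j)}\le\theta\log T.
\end{equation}
Thus a product over $j\in J$ of polynomials of degree at most $2d_j$ in linear forms on block $j$ has length at most $T^\theta$.

\begin{lem}\label{majorant}
For $j\in J$ and $x\in\mathbb R$ there are real polynomials $P_{j,x}$ and $R_j$ of degree at most $d_j$ such that
\[
0\le P_{j,x}(v)-K_j(x-v)\le R_j(v)\qquad(v\in\mathbb R),
\]
and $\E\,R_j(V)^4\le\epsilon_j^4$ for every linear form $V$ on block $j$.
\end{lem}

\begin{proof}
Write $d=d_j$, $\eta=\eta_j$ and $\Omega=c\sqrt d$, where $c>0$ is a small constant. By \eqref{kernel},
\[
K_j(x-v)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-\eta^2\tau^2/2}}{1+\eta^2\tau^2}\cos(\tau(x-v))\,d\tau.
\]
Restrict to $|\tau|\le\Omega$, and replace the cosine by its Taylor polynomial in $v$ of degree $d-1$. The error is at most $\frac12R_j(v)$, where
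\[
R_j(v)=\frac2\eta\left(e^{-\eta^2\Omega^2/2}+\frac{(\Omega v)^d}{d!}\right).
\]
Adding $\frac12R_j$ to the approximation gives $P_{j,x}$. By \eqref{highMoments}, $(\E V^{4d})^{1/4}\le(Cd)^{d/2}$ for a constant $C$. So $(\Omega V)^d/d!$ has $L^4$ norm at most $e^{-d}$ if $c$ is small. Finally, $\eta^2\Omega^2\gg w_j^{-8}e^{(1-\theta)w_j}$, and $w_j\ge r$ is large.
\end{proof}

\subsection{Comparison of densities}
For $\mathbf x=(x,x')$ we write $K_j(\mathbf x)=K_j(x)K_j(x')$.

\begin{lem}\label{comparison}
Let $J'\subset J$. For $j\in J'$, let $\mathbf V_j$ be a vector of one or two linear forms on block $j$. Let $\mathbf G_j$ be a centred Gaussian vector with the covariance that $\mathbf V_j$ has under $\E$, and put $g_j(\mathbf x)=\E\,K_j(\mathbf x-\mathbf G_j)$. If the coordinates of each $\mathbf x_j$ are at most $2B_j$ in absolute value, then
\begin{equation}\label{comparisonAsymptotic}
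\bE\prod_{j\in J'}K_j(\mathbf x_j-\mathbf V_j)=\left(1+O(1/r)\right)\prod_{j\in J'}g_j(\mathbf x_j).
\end{equation}
If also $\mathcal Q\ge0$ is a polynomial of length at most $T^{1-\theta}$ that involves no primes from these blocks, then
\begin{equation}\label{comparisonUpper}
\bE\Big[\mathcal Q\prod_{j\in J'}K_j(\mathbf x_j-\mathbf V_j)\Big]\le2\,\E[\mathcal Q]\prod_{j\in J'}g_j(\mathbf x_j).
\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal K_j=K_j(\mathbf x_j-\mathbf V_j)$, and let $P_j$ be the product of the majorants of its one or two factors. Since $K_j\le\eta_j^{-1}$ on $\mathbb R$, Lemma~\ref{majorant} gives $0\le P_j-\mathcal K_j\le R_j^*$. Here $R_j^*$ is a polynomial of degree at most $2d_j$ in $\mathbf V_j$, and $\E R_j^*\le3\epsilon_j/\eta_j$.

For all complex $b$ we have $\E\,e^{i\Re(b\,\omega(p))}=e^{-|b|^2/4}+O(|b|^4)$. So the characteristic functions of $\mathbf V_j$ and $\mathbf G_j$ at $\boldsymbol\tau$ differ by $O(|\boldsymbol\tau|^4\exp(-e^{j-\theta}))$. Fourier inversion gives
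\[
|\E\,\mathcal K_j-g_j(\mathbf x_j)|\ll\eta_j^{-6}\exp(-e^{j-\theta})\ll\epsilon_j.
\]
On the other hand, \eqref{kernel} gives $g_j(\mathbf x_j)\gg\exp(-6B_j/\eta_j)\ge\epsilon_j^{1/2}$. Consequently
\begin{equation}\label{relativeErrors}
|\E P_j-g_j(\mathbf x_j)|+\E R_j^*\le e^{-w_j}g_j(\mathbf x_j).
\end{equation}
Now take expectations in
\[
\prod_jP_j-\sum_jR_j^*\prod_{i\ne j}P_i\le\prod_j\mathcal K_j\le\prod_jP_j.
\]
By \eqref{exactMean} and \eqref{length}, the expectations of the outer expressions factor over the blocks. This remains true after multiplication by $\mathcal Q$. Both claims follow, because $\sum_je^{-w_j}\ll e^{-r}$.
\end{proof}

Note that $g_j$ is the density of $\mathbf G_j$ after an independent copy of $\xi_j$ has been added to each coordinate.

\section{Moment computations}\label{computations}
The first two subsections use the notation of Section~\ref{upperReduction}.

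\subsection{The mass of the weight}
\begin{proof}[Proof of Proposition~\ref{massProp}]
By \eqref{pnt}, $G_j=(1+O(e^{-j}))G_j^0$, where the $G_j^0$ are independent centred Gaussians of variance $\theta/2$. Suppose that $\Xi\le\frac12$ and that $G^0$ satisfies the event in Lemma~\ref{walkLower}. Then $\sum_j|\Gamma_j-G_j^0|\le1$, so $\Gamma\in\mathcal E$ with $D=D_0+1$. By \eqref{noise} and that lemma, $\mathfrak p\gg e^{-L}$.

Integrating \eqref{comparisonAsymptotic} over $\mathcal E$ and over $\mathcal E\times\mathcal E$ gives $\bE f(h)=(1+O(1/r))\mathfrak p$ and
\begin{equation}\label{twoPoint}
\bE f(h)f(h')=(1+O(1/r))\iint_{\mathcal E\times\mathcal E}\prod_jg_j(x_j,x_j')\,d\mathbf x\,d\mathbf x'.
\end{equation}
Here $g_j(x,x')=\E\,K_j(x-G_j)K_j(x'-G_j')$, where $G_j'$ has the same law as $G_j$. By \eqref{pnt}, their covariance $\rho_j$ satisfies
\[
\rho_j\ll e^{-j}/\delta,\qquad \delta=|h-h'|.
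\]
The derivative of $g_j(x,x')$ with respect to the covariance is $\E\,K_j'(x-G_j)K_j'(x'-G_j')$. By \eqref{kernel}, this is at most $\eta_j^{-2}g_j(x,x')$ in absolute value. Hence
\begin{equation}\label{decouple}
g_j(x,x')\le\exp\left(|\rho_j|w_j^8\right)g_j(x)g_j(x').
\end{equation}
If $\delta\ge e^{-r/2}$, then $\sum_j|\rho_j|w_j^8\ll r^8e^{-r/2}$. In this case $\bE f(h)f(h')\le(1+O(1/r))\mathfrak p^2$.

Suppose that $\delta<e^{-r/2}$. Let $b$ be the least index in $[r,\bar n]$ with $e^b\delta\ge w_b^8$, and put $b=\bar n$ if there is none. Then $\sum_{j>b}|\rho_j|w_j^8\ll1$, and $\delta\ll e^{-b}w_b^8$ if $b>r$. Let $\phi$ be the probability that $\Gamma\in\mathcal E$, as a function of prescribed values of $(\Gamma_j)_{j\le b}$. Applying \eqref{decouple} in \eqref{twoPoint} for $j>b$ gives
\[
\bE f(h)f(h')\ll\mathfrak p\sup\phi.
\]

If $\phi\neq0$, then $X_b=-u$ with $u\ge10\log(1+w_b-r)-D$. After the noise is removed, the rest of the walk must stay below $u+D+\Xi$ and end above $u-2-\Xi$. By Lemma~\ref{walkUpper} and \eqref{noise},
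\[
\phi\ll\E\left[(1+D+u)(1+\Xi)^3e^{-(\bar n-b)-2\mu(u-\Xi)}\right]\ll e^{b-\bar n-u}\ll\frac{\mathfrak p\,e^{b-r}}{(1+w_b-r)^{10}}.
\]
So the integral of $\bE f(h)f(h')$ over $\delta<e^{-r/2}$ is
\[
\ll\mathfrak p^2\Big(e^{-r/2}+e^{-r}\sum_{b\in J}\frac{w_b^8}{(1+w_b-r)^{10}}\Big)\ll\mathfrak p^2e^{-r/2}.
\]
Thus $\int_{-1}^1f\,dh$ has mean $(2+O(1/r))\mathfrak p$ and variance $O(\mathfrak p^2/r)$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The twisted second moment}
\begin{proof}[Proof of Proposition~\ref{twistedProp}]
Fix $\mathbf x\in\mathcal E$, and put $P_j=P_{j,x_j}(Y_j(ih))$ and $P=\prod_jP_j$. It suffices to prove that
\begin{equation}\label{twistedTarget}
\frac1T\int_T^{2T}\left|\zeta(\tfrac12+\alpha+i(t+h))\right|^2P\,dt\ll_re^{-2\mu n}\prod_jg_j(x_j),
\end{equation}
and then to integrate over $\mathcal E$.

Let $\varphi$ be the density of $\frac12+\sum_{m\ge1}(\pi m)^{-2}u_m$, where the $u_m$ are independent and uniform on $[0,1]$. It is smooth and supported on $[\frac12,\frac23]$. Factoring its Laplace transform shows that, for $\Re s\ge0$,
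\begin{equation}\label{gevrey}
\Big|\int\varphi(v)e^{s(v-2/3)}dv\Big|+\Big|\int\varphi(v)e^{s(1/2-v)}dv\Big|\le2\prod_{m\ge1}\min\Big(1,\frac{2\pi^2m^2}{|s|}\Big)\ll e^{-c\sqrt{|s|}}.
\end{equation}
For $\frac17\le\varrho\le\frac13$ define
\[
\mathcal D=\int\varphi(v)\sum_{m\le T^v}m^{-\frac12-\alpha-i(t+h)}dv,\qquad
\mathcal D_\varrho=T^{-\alpha}\int\varphi(v)\sum_{m\le\varrho T^{1-v}}m^{-\frac12+\alpha-i(t+h)}dv.
\]
Apply the approximate functional equation \cite[Theorem~4.13]{Titchmarsh} with first sum of length $T^v$, and average over $v$. This gives $|\zeta|\ll|\mathcal D|+|\mathcal D_\varrho|+T^{-1/7}$ with $\varrho=(t+h)/(2\pi T)$. Hence, for $t\in[T,2T]$,
\[
\left|\zeta(\tfrac12+\alpha+i(t+h))\right|^2\ll|\mathcal D|^2+\int_{1/7}^{1/3}\left(|\mathcal D_\varrho|^2+|\partial_\varrho\mathcal D_\varrho|^2\right)d\varrho+T^{-2/7}.
\]
The right-hand side times $P$ is a non-negative polynomial of length at most $T^{2/3+\theta}$. By \eqref{exactMean} we may pass to the variables $\omega(p)$, and by their rotation invariance we may take $h=0$. The last term is acceptable by \eqref{relativeErrors}.

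Put $\mathcal Z(z)=\prod_{p\le T}(1-\omega(p)p^{-1/2-z})^{-1}$. By Mellin inversion,
\begin{align*}
\mathcal D&=\frac1{2\pi i}\int_{(1/\log T)}\mathcal Z(s+\alpha)\Big(\int\varphi(v)T^{vs}dv\Big)\frac{ds}s,\\
\mathcal D_\varrho&=\frac{T^{-\alpha}}{2\pi i}\int_{(2\alpha+1/\log T)}\mathcal Z(s-\alpha)\,\varrho^s\Big(\int\varphi(v)T^{(1-v)s}dv\Big)\frac{ds}s.
\end{align*}
By \eqref{gevrey} and Cauchy--Schwarz, each of $|\mathcal D|^2$, $|\mathcal D_\varrho|^2$ and $|\partial_\varrho\mathcal D_\varrho|^2$ is
\[
\ll\int_{\mathbb R}|\mathcal Z(z_u)|^2e^{-c\sqrt{|u|}}du,\qquad z_u=\alpha+\frac{1+iu}{\log T}.
\]
On $\mathcal E$ we have $\sum_jx_j\ge\mu n-O(r)$. Therefore \eqref{twistedTarget} follows from
\begin{equation}\label{eulerTarget}
\E\left[|\mathcal Z(z_u)|^2P\right]\ll_r\exp\left(O(\log^3(2+|u|))\right)\prod_je^{-2x_j}g_j(x_j),
\end{equation}
which we now prove.

We have $\Re z_u\ge e^{-n}$ and $|z_u|\ll(1+|u|)e^{-n}$. The primes outside the blocks $j\in J$ contribute $\prod(1-p^{-1-2\Re z_u})^{-1}\ll_r1$. Write the contribution of block $j$ to $\log|\mathcal Z(z_u)|$ as $-Y_j+\Delta_j$, where $Y_j=Y_j(0)$. Then $\Delta_j$ is a sum of independent centred terms of size at most $|p^{-z_u}-1|p^{-1/2}+O(1/p)$. Hoeffding's lemma gives, for real $q$,
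\[
\E\,e^{q\Delta_j}\le e^{O(q^2s_j^2)},\qquad s_j=\min\left(1,(1+|u|)e^{j-n}+e^{-j}\right),
\]
and likewise $\E\,e^{qY_j}\le e^{O(q^2)}$.

Put $\Theta=2(x_j-Y_j+\Delta_j)$ and $q=\min(1/s_j,1/(8\eta_j))\ge1$. We have $P_j\le K_j(x_j-Y_j)+R_j(Y_j)$, and $e^{2qv}K_j(v)\ll\eta_j^{-1}$ for all $v$. Thus
\[
\E\left[e^{q\Theta}P_j\right]\ll\eta_j^{-1}+e^{2qw_j+O(q^2)}\epsilon_j\ll w_j^4.
\]
Since $|x_j|\le w_j$, we also have $\E P_j\gg g_j(x_j)\ge e^{-O(w_j^2)}$. H\"older's inequality and \eqref{relativeErrors} now give
\[
\E\left[e^\Theta P_j\right]\le(\E P_j)^{1-1/q}\left(\E\left[e^{q\Theta}P_j\right]\right)^{1/q}\le g_j(x_j)\exp\left(O\left(w_j^2(s_j+\eta_j)\right)\right).
\]
Finally, $\sum_jw_j^2(s_j+\eta_j)\ll\log^3(2+|u|)$. Multiplying over the blocks proves \eqref{eulerTarget}.
\end{proof}

\subsection{Exponential moments below a barrier}
For the rest of the section we assume the hypotheses of Proposition~\ref{negativeProp} and take $N_0=N$. In case (i) let $\theta=\frac1{20}$. In case (ii) choose $\theta$ so small that
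\begin{equation}\label{thetaChoice}
\beta e^\theta(1-\vartheta)\le1-9\theta.
\end{equation}
For a parameter $y\ge1$ and $r\le j\le n$, the barrier is
\[
U_j=y+\mu j+\psi_j,\qquad \psi_j=2\log(1+\min(j,n-j)).
\]
We work in the rectangles
\[
\mathscr R_j=\left\{z:\ |\Re z|\le2e^{-j}/\theta,\ |\Im z|\le1+2e^{-j}/\theta\right\}.
\]

\begin{lem}\label{exponentialMoment}
Let $\ell$ and $m$ be indices with $r\le m\le\ell\le N-r$ and $m\le n$, and let $z\in\mathscr R_m$. For $r<j\le\ell$, let $V_j$ be a linear form on block $j$, and let $0\le\lambda_j\le w_j^2$. Put $\lambda=1+\sum_j\lambda_j$. Let $\mathscr B$ be the event that
\[
S_j(z)\le U_j,\quad|Y_j(z)|\le B_j\quad(r<j\le m),\qquad |V_j|\le B_j\quad(r<j\le\ell).
\]
If $\mathcal Q$ is as in Lemma~\ref{comparison} for the blocks $r<j\le\ell$, then, uniformly in $y$,
\[
\bE\Big[\mathcal Q\,\one_{\mathscr B}\exp\Big(\beta S_m(z)+\beta\sum_j\lambda_jV_j\Big)\Big]\ll_r\E[\mathcal Q]\,e^{O(\lambda^2)}\,e^{\beta U_m-m-y-\psi_m}.
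\]
\end{lem}

\begin{proof}
Use the forms $(Y_j(z),V_j)$ for $j\le m$ and $V_j$ for $j>m$. Denote the corresponding Gaussians by $(G_j,G_j')$ and $G_j'$, and the noises by $\xi_j,\xi_j'$. Put $\Sigma_j=\sum_{r<i\le j}G_i$. Integrate \eqref{comparisonUpper} over $|x_j|,|x_j'|\le2B_j$ against
\[
\exp\Big(\beta\sum_{j\le m}x_j+\beta\sum_j\lambda_jx_j'\Big)\,\one\Big(\sum_{i\le j}x_i\le U_j+1\text{ for all }j\le m\Big).
\]
With probability at least $\frac12$, the absolute values of all the noises sum to at most $1$. So the required expectation is at most $e^{O(\lambda)}\E[\mathcal Q]$ times
\[
\E\Big[\exp\Big(\beta\Sigma_m+\beta\Xi+\beta\sum_j\lambda_j(G_j'+\xi_j')\Big)\one\left(\Sigma_j\le U_j+1+\Xi\text{ for all }j\le m\right)\Big].
\]
By \eqref{noise}, the $\xi_j'$ contribute $e^{O(\lambda)}$. Tilting the Gaussian measure by $\exp(\beta\sum_j\lambda_jG_j')$ costs $e^{O(\lambda^2)}$ and translates each $\Sigma_j$ by $O(\lambda)$. Since $\E\,e^{2\beta\Xi}\ll1$, it is enough to prove that, for all $y\geq1$,
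\begin{equation}\label{gaussianMoment}
\E\left[e^{\beta\Sigma_m}\one(\Sigma_j\le U_j\text{ for all }j\le m)\right]\ll_re^{\beta U_m-m-y-\psi_m},
\end{equation}
and to apply this with $y$ increased by $\Xi+O(\lambda)$.

By \eqref{pnt}, $G_j$ has variance $\theta/2+O(e^{-j}+e^{j-m})$, and this variance is $\asymp1$. Also,
\[
\psi_j\le2\log(1+j-r)+O_r(1),\qquad \psi_j-\psi_m\le2\log(1+m-j).
\]
Split according to $U_m-\Sigma_m\in[u,u+1]$, for integers $u\ge0$. Lemma~\ref{walkUpper} bounds the left-hand side of \eqref{gaussianMoment} by
\[
\ll_r\sum_{u\ge0}e^{\beta(U_m-u)}\,y(1+u)\,e^{-m-2\mu(y+\psi_m-u)}.
\]
Since $\frac32\le2\mu\le2<\beta$, this proves \eqref{gaussianMoment}.
\end{proof}

For an index $r\le j\le n$, call $z\in\mathscr R_j$ \emph{$j$-regular} if, for every $r<i\le j$, we have $|Y_i|\le B_i$ on the closed disc with centre $z$ and radius $\sum_{i\le\ell\le j}e^{-\ell}$. A $j$-regular point is $i$-regular for all $r\le i\le j$.

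\begin{lem}\label{barrier}
Outside a set of $t$ of $\bP$-measure $O_r(e^{-y})$, we have $S_j(z)\le U_j$ for all $r<j\le n$ and all $j$-regular $z$.
\end{lem}

\begin{proof}
Suppose that $j$ is the least index for which the claim fails, say at $z_0$, and put $m=j-\theta$. Every $z$ with $|z-z_0|\le e^{-j}$ lies in $\mathscr R_m$, is $m$-regular, and satisfies $|Y_j(z)|\le B_j$. By the minimality of $j$, it also satisfies $S_i(z)\le U_i$ for $i\le m$.

So the event $\mathscr B=\mathscr B(z)$ of Lemma~\ref{exponentialMoment} holds, where $\ell=j$, $V_j=Y_j(z)$, $\lambda_j=1$, and the other $V_i$ and $\lambda_i$ vanish. As $S_j$ is harmonic, $e^{\beta S_j}$ is subharmonic. Hence
\[
e^{\beta U_j}\le\frac{e^{2j}}\pi\iint_{\mathscr R_m}e^{\beta S_j(a+ih)}\one_{\mathscr B(a+ih)}\,da\,dh.
\]
The area of $\mathscr R_m$ is $O(e^{-j})$, and $U_j=U_m+O(1)$. By Lemma~\ref{exponentialMoment} with $\mathcal Q=1$, the last inequality has probability $O_r(e^{-y-\psi_m})$. Now sum over $j$.
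\end{proof}

\subsection{The restricted negative moment}
Let $n^*$ be the least index with $\alpha e^{n^*}\ge2\log A$. Then $n<n^*\le N-r$ for large $T$. Put
\[
\kappa_\ell=\log(2+e^{n-\ell}),\qquad \mathcal L_\ell=e^{N-\ell}\log(1+2e^{n-\ell})\quad(\ell<n^*),\qquad \mathcal L_{n^*}=0.
\]

\begin{lem}\label{explicit}
For each $\varepsilon>0$, the following holds with $\Prob_T$-probability at least $1-\varepsilon$. For all $z=a+ih\in\mathscr D$ we have $\zeta(\frac12+z+it)\ne0$ and
\begin{equation}\label{explicitInequality}
-\log|\zeta(\tfrac12+z+it)|\le-\Re\sum_{\log p\le e^\ell}\frac{c(\log p)}{p^{1/2+z+it}}+\mathcal L_\ell+O_\varepsilon(\kappa_\ell).
\end{equation}
Here $\ell=n^*$ in case \textup{(i)}, and $\ell$ is any index in $[r,n^*]$ in case \textup{(ii)}. The function $c$ depends only on $a$ and $\ell$, and
\begin{equation}\label{weightBound}
|c(u)-1|+u|c'(u)|\ll\kappa_\ell(1+\alpha u)\,ue^{-\ell}\qquad(0\le u\le e^\ell).
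\end{equation}
\end{lem}

This is proved in Appendix~\ref{explicitAppendix}.

\begin{proof}[Proof of Proposition~\ref{negativeProp}]
Call block $j\in J$ \emph{bad at $h$} if $\mathcal M_j(h)>e^{(1-3\theta)w_j}$, and \emph{good} otherwise. Lemma~\ref{largeValues} with $k=\lfloor(1-\theta)e^{w_j}\rfloor$ gives a majorant $\mathcal Q_j$ of this event. It has length at most $T^{1-\theta}$, and
\begin{equation}\label{badSaving}
\E\,\mathcal Q_j\le\exp\left(-(1-8\theta)w_je^{w_j}\right).
\end{equation}

Call $j$ \emph{low} if $w_je^{w_j}\ge10j$, and \emph{high} otherwise. By the second part of Lemma~\ref{largeValues}, a low block is bad at some $|h|\le2$ with probability $O(e^{-j})$. A high index satisfies $w_j=N-j$ and $e^{w_j}\le N$. In case (i) no $j\le n^*$ is high, because $(N-n^*)e^{N-n^*}\ge A/4\ge10N$.

Let $\mathscr G$ be the set of $t\in[T,2T]$ for which all low blocks are good at all $|h|\le2$, and the conclusions of Lemmas~\ref{barrier} and~\ref{explicit} hold. We apply the latter with $\varepsilon/2$. Choosing first $r$ and then $y$ large in terms of $\varepsilon$, we get $\Prob_T(\mathscr G)\ge1-\varepsilon$.

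Fix $z=a+ih\in\mathscr D$ and partition $\mathscr G$ as follows. If all blocks $j\le n^*$ are good at $h$, put $\ell=n^*$ and $\mathcal Q=1$. Otherwise let $\nu$ be the first bad block, which is high, and put $\ell=\nu-\theta$ and $\mathcal Q=\mathcal Q_\nu$. In both cases let $m$ be the largest index not exceeding $\min(\ell,n)$.

By \eqref{partialSummation}, if $j\le m$ and $|z'-ih|\ll e^{-j}$, then $|Y_j(z')|\ll\mathcal M_j(h)\le e^{-\theta r}B_j$. Thus $z$ is $m$-regular, and so $S_j(z)\le U_j$ for $j\le m$.

Next put
\[
c_j(u)=\begin{cases}(c(u)-1)e^{-au}&(r<j\le m),\\ c(u)e^{-au}&(m<j\le\ell),\end{cases}\qquad \lambda_j=\|c_j\|_j,
\]
and define $V_j$ by $\lambda_jV_j=-\Re\sum_{p\in\mathcal P_j}c_j(\log p)p^{-1/2-i(t+h)}$, with $V_j=0$ if $\lambda_j=0$. Then $V_j$ is a linear form, and $|V_j|\le\mathcal M_j(h)\le B_j$. Hence the event $\mathscr B$ of Lemma~\ref{exponentialMoment} holds. The primes with $\log p\le e^r$ contribute $O_r(\kappa_\ell)$ to \eqref{explicitInequality}, so
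\[
-\log|\zeta(\tfrac12+z+it)|\le S_m(z)+\sum_j\lambda_jV_j+\mathcal L_\ell+O_\varepsilon(\kappa_\ell).
\]

By \eqref{weightBound}, $\lambda_j\ll\kappa_\ell e^{j-\ell}$ for $j\le m$, and $\lambda_j\ll e^{n-j}$ for $j>m$. Hence $\lambda\ll\kappa_\ell$. We also have $\lambda_j\ll w_j$, and so $\lambda_j\le w_j^2$. This is clear if $\ell=n^*$, when $\kappa_\ell\ll1$. Otherwise $\kappa_\ell\ll N-\ell\ll\log N$. Then $\kappa_\ell\ll w_j$ for $N/2\le j\le\ell$, while $\kappa_\ell e^{j-\ell}=o(1)$ for $j<N/2$.

Finally, $\beta U_m-m\le\beta\mu n-n+O_\varepsilon(1)$, because $\beta\mu\ge\frac32$. Lemma~\ref{exponentialMoment} now gives
\[
\frac1T\int_{\mathscr G}|\zeta(\tfrac12+z+it)|^{-\beta}dt\ll_\varepsilon\alpha e^{\beta\mu n}\Bigg(1+\sum_{\substack{\nu\le n^*\\ \nu\text{ high}}}\E[\mathcal Q_\nu]\exp\left(\beta\mathcal L_{\nu-\theta}+O_\varepsilon(w_\nu^2)\right)\Bigg).
\]
In case (i) the sum is empty. In case (ii) write $w=w_\nu=N-\nu$. Since $e^w\le N$, we have $A\ge e^{\vartheta w}$, and so $e^{n-\nu}=e^w/A\le e^{(1-\vartheta)w}$. Therefore
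\[
\mathcal L_{\nu-\theta}\le e^\theta(1-\vartheta)we^w+O(e^w).
\]
By \eqref{thetaChoice} and \eqref{badSaving}, the summand is at most $\exp(-\theta we^w+O_\varepsilon(e^w))$. The sum is therefore $O_\varepsilon(1)$.
\end{proof}

\appendix
\section{Gaussian random walks}
The estimates here are variants of the ballot theorem. The optional stopping argument follows Denisov--Sakhanenko--Wachtel \cite{DSW}.

\begin{lem}\label{ballot}
Let $W_1,\dots,W_k$ be the partial sums of independent centred Gaussians with variances $\asymp1$, and fix $C\ge0$. For $y,u\ge0$ and any interval $I$ of bounded length, the probability that $W_k\in I$ and
\[
W_l\le y+C\log(1+l),\qquad W_l-W_k\le u+C\log(1+k-l)\qquad(1\le l\le k)
\]
is $\ll(1+y)(1+u)k^{-3/2}$.
\end{lem}

\begin{proof}
Continue the walk indefinitely, and call its steps $\gamma_l$. Put $D_l=y+C\log(1+l)-W_l$, and let $\tau$ be the first $l$ with $D_l<0$. Optional stopping gives
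\[
\E D_{\min(\tau,k)}=y+C\,\E\log(1+\min(\tau,k)).
\]
If $\tau\le k$, then
\[
-D_\tau\le|\gamma_\tau|\le\log(1+\tau)+\sup_l\left(|\gamma_l|-\log(1+l)\right)_+,
\]
and the supremum has bounded expectation. If $\tau>k$, then $D_k\ge(-W_k)_+$. Both $(-W_k)_+$ and $\one(\tau>k)$ are decreasing functions of the steps, so they are positively correlated by Harris's inequality. Hence
\[
\sqrt k\,\Prob(\tau>k)\ll\E\left[D_k\one(\tau>k)\right]\ll1+y+\E\log(1+\min(\tau,k)).
\]
Bounding the last term by $\log(1+k)$ shows that $\E\log(1+\tau)\ll1+y$. Substituting this back gives $\Prob(\tau>k)\ll(1+y)/\sqrt k$.

We may assume that $k\ge3$. Apply the last bound to the first third of the walk, and to the last third reversed in time and sign. Given these two parts, the probability that $W_k\in I$ is $O(k^{-1/2})$.
\end{proof}

\begin{lem}\label{walkUpper}
Let $a\le b\le n$ be indices. For $a<j\le b$, let $G_j$ be independent centred Gaussians with variances $v_j\asymp1$ such that $\sum_j|v_j-\theta/2|\ll1$. Put $X_j=\sum_{a<i\le j}(G_i-\mu\theta)$. For $y,u\ge0$ and $x\in\mathbb R$, the probability that $X_b\in[x,x+1]$ and
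\[
X_j\le y+2\log(1+j-a),\qquad X_j-X_b\le u+2\log(1+b-j)\qquad(a<j\le b)
\]
is $\ll(1+y)(1+u)e^{-(b-a)-2\mu x}$.
\end{lem}

\begin{proof}
Put $d=b-a$; the case $d=0$ is trivial. Tilt the measure by $\exp(2\mu\sum_jG_j)$. Under the new measure every $X_j$ has mean $O(1)$. The old measure has density $\exp(-\mu^2d-2\mu X_b+O(1))$ with respect to the new one. Now use Lemma~\ref{ballot}, together with
\[
e^{-\mu^2d}d^{-3/2}\le e^{-d}\exp\left(\frac32\Big(\frac{d\log n}n-\log d\Big)\right)\ll e^{-d}\qquad(\theta\le d\le n).
\]
The last bound holds at both endpoints, and hence throughout by convexity.
\end{proof}

\begin{lem}\label{walkLower}
In the notation of Section~\ref{upperReduction}, let $G^0_j$, for $j\in J$, be independent centred Gaussians of variance $\theta/2$. There is an absolute constant $D_0$ such that the event
\[
X_{\bar n}(G^0)\ge-1,\qquad |G_j^0|\le w_j/2,\quad X_j(G^0)\le D_0-10\log(1+w_j-r)\quad(j\in J)
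\]
has probability $\gg e^{-L}$.
\end{lem}

\begin{proof}
Put $k=L/\theta$ and $W_l=X_{r+l\theta}(G^0)$. After the tilt used in the last proof, $W$ is a centred walk with identically distributed steps. We work with the tilted measure. Let $\mathscr A$ be the event that $W_l\le0$ for all $l$ and $W_k\ge-1$. If $W_k\in[-1,0]$, then some cyclic permutation of the steps lies in $\mathscr A$: start just after a maximum of the walk. Thus $\Prob(\mathscr A)\gg k^{-3/2}$.

Let $0<l<k$ and $l'=\min(l,k-l)$. Split at time $l$ according to $-W_l\in[u,u+1]$, and apply Lemma~\ref{ballot} to both parts. This gives
\[
\Prob\left(\mathscr A,\ W_l\ge-10\log(2+l')\right)\ll(kl')^{-3/2}\log^3(2+l').
\]
The sum over $l'\ge l_0$ is at most $\frac14\Prob(\mathscr A)$ for an absolute constant $l_0$.

Next let $j=r+l\theta$. Condition on the first $l$ steps if $l\le k/2$, and on the last $k-l+1$ steps otherwise. There are $O(w_j)$ such steps; call their sum $W$. By Lemma~\ref{ballot},
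\[
\Prob\left(\mathscr A,\ |G_j^0|>w_j/2\right)\ll k^{-3/2}\,\E\left[(1+|W|)\one(|G^0_j|>w_j/2)\right]\ll k^{-3/2}e^{-w_j}.
\]
The sum over $j\in J$ is also at most $\frac14\Prob(\mathscr A)$, since $r$ is large.

As $1+w_j-r\le2+l'$, what remains of $\mathscr A$ lies in the required event with $D_0=10\log(2+l_0)$. Its probability under the original measure is $\gg e^{-\mu^2L}L^{-3/2}$. This is $\gg e^{-L}$, because $(1-\mu^2)L=\frac32\log n+o(1)$.
\end{proof}

\section{Explicit formulae}\label{explicitAppendix}
We prove Lemma~\ref{explicit}.

\subsection{Prime powers}
Put $H(u)=\sum_{e^u<p\le\sqrt T}p^{-1-2it}$. By \eqref{exactMean}, $\bE|H(u)|^2\ll e^{-u}$. So with $\Prob_T$-probability at least $1-\varepsilon/2$,
\[
|H(0)|+\int_0^\infty|H(u)|\,du+\sum_{\ell}|H(e^\ell/2)|\ll_\varepsilon1.
\]
Fix such a $t$. Let $X\le\log T$, and let $g$ be a Lipschitz function with $|g|+|g'|\ll\kappa$ on $[0,X]$. Suppose that either $X=e^\ell$ for an index $\ell$, or $g(X)=0$. Partial summation for $m=2$, and the trivial bound for $m\ge3$, give
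\begin{equation}\label{primePowers}
\sum_{m\ge2}\ \sum_{m\log p\le X}\frac{g(m\log p)}{m\,p^{m(1/2+it)}}\ll_\varepsilon\kappa.
\end{equation}
We shall take $g(u)=c(u)e^{-zu}$.

\subsection{The conditional case}
We use an inequality of Bui and Florea \cite{BF}, based on work of Carneiro and Chandee \cite{CC}, in the form stated in \cite[Lemma~2.1]{BFH}. Assume RH. For $a>0$, $\tau\asymp T$ and $1\le X\le\log T$,
\[
-\log|\zeta(\tfrac12+a+i\tau)|\le-\Re\sum_{m\log p\le X}\frac{c(m\log p)}{m\,p^{m(1/2+a+i\tau)}}+\frac{\log(\tau/2\pi)}X\log\frac1{1-q}+O(1),
\]
where $q=e^{-aX}$, $c(u)=1+u\,b(u)$ and
\[
b(u)=\sum_{l\ge1}\frac{(l+1)q^l}{lX+u}-e^{2au}\sum_{l\ge2}\frac{(l-1)q^l}{lX-u}.
\]

Take $X=e^\ell$ and $\tau=t+h$. Since $1/(1-q)\le1+1/(aX)$, the second term of the inequality is at most $\mathcal L_\ell$ when $\ell<n^*$. When $\ell=n^*$ it is $O(1)$, because then $q\le1/A$ and $\log T/X\le A$.

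For $0\le u\le X$, the fractions $(l\pm1)/(lX\pm u)$ in $b(u)$ equal $X^{-1}(1+O(1/l))$ and have derivatives $O(1/(lX^2))$. If $aX\ge1$, summing the two series separately gives $b\ll1/X$ and $b'\ll X^{-2}+a/X$. If $aX\le1$, we subtract them term by term and use
\[
\sum_{l\ge1}\frac{q^l}l\ll\kappa_\ell,\qquad aX\sum_{l\ge1}q^l\ll1,\qquad e^{2au}-1\ll aX.
\]
This gives $b\ll\kappa_\ell/X$ and $b'\ll\kappa_\ell/X^2$. In both cases \eqref{weightBound} follows. Removing the prime powers by \eqref{primePowers} proves the lemma in case (ii).

\subsection{The unconditional case}
Here $A\ge200N$ and $\theta=\frac1{20}$. Call a zero $\rho$ \emph{exceptional} if $\Re\rho>\frac12+\frac\alpha4$. Selberg's density theorem \cite[Theorem~9.19(C)]{Titchmarsh} states that, uniformly for $\sigma\ge\frac12$, there are $O(T^{1-(\sigma-1/2)/4}\log T)$ zeros with $\Re\rho>\sigma$ and $|\Im\rho|\le T$. We use it up to height $4T$, and the Riemann--von Mangoldt formula beyond. It follows that the mean over $t\in[T,2T]$ of
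\[
\sum_{\rho\text{ exceptional}}\frac{T^{(\Re\rho-1/2)/8}}{1+(t-\Im\rho)^2}
\]
is $\ll e^{-A/32}\log T+T^{-1/2}=o(1)$. We may therefore assume that this sum is at most $1/100$. In particular, $|t-\Im\rho|>9$ for every exceptional zero, which gives the non-vanishing statement.

Put $x=T^{1/16}$ and $c(u)=\min(1,(2-u/\log x)_+)$. Selberg's identity \cite[Theorem~14.20]{Titchmarsh} reads
\[
\frac{\zeta'}\zeta(s)=-\sum_m\frac{\Lambda(m)c(\log m)}{m^s}+\frac{x^{2(1-s)}-x^{1-s}}{(1-s)^2\log x}+\frac1{\log x}\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2},
\]
where $\rho$ runs over all zeros, including the trivial ones. Let $s=\frac12+a'+i(t+h)$ with $a'\ge a\ge\alpha/2$. The pole, the trivial zeros and the exceptional zeros contribute $O(x^{-a'})$. The other zeros satisfy $|s-\rho|^2\gg\alpha^2(1+(t-\Im\rho)^2)$, and contribute $O(x^{\alpha/4-a'}\alpha^{-2}\log T)$. Integrated over $a'\ge a$, these errors are $O(e^{-A/64}\log^3T)=o(1)$. Together with \eqref{primePowers}, this gives
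\[
\log|\zeta(\tfrac12+z+it)|=\Re\sum_p\frac{c(\log p)}{p^{1/2+z+it}}+O_\varepsilon(1).
\]
Since $c=1$ on $[0,e^{n^*}]$, it remains to discard the blocks $j>n^*$.

There are $O(N)$ such blocks that meet $[1,x^2]$. For each of them put $v=\alpha e^j\ge2\log A$ and $k=\lfloor A/v\rfloor\ge A/(2v)$. By Lemma~\ref{largeValues},
\[
\bP\Big(\max_{|h|\le2}\mathcal M_j(h)>e^{3v/10}\Big)\ll(Ae^{-3v/5})^k\log T\le e^{-vk/10}\log T\le e^{-A/20}\log T.
\]
The sum of these probabilities is $o(1)$. Since $\alpha/2\le a\le2\alpha$, we have $\|c(u)e^{-au}\|_j\ll e^{-2v/5}$. By \eqref{partialSummation}, outside a set of probability $o(1)$ these blocks contribute $\ll\sum_{j>n^*}\exp(-\alpha e^j/10)\ll1$, uniformly for $z\in\mathscr D$. This proves the lemma in case (i).\qed

\end{document}
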